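\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}

\newcommand{\A}{\mathscr A}
\newcommand{\C}{\mathscr C}
\newcommand{\E}{\mathscr E}
\newcommand{\G}{\mathscr G}
\newcommand{\I}{\mathscr I}
\newcommand{\K}{\mathscr K}
\newcommand{\LL}{\mathscr L}
\newcommand{\M}{\mathscr M}
\newcommand{\PP}{\mathbb P}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Str}{\mathbf{Str}}
\newcommand{\two}{\mathbf 2}
\newcommand{\talgs}{T\textnormal{-Alg}_s}
\newcommand{\ob}{\operatorname{ob}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ct}{\pitchfork}
\newcommand{\eps}{\varepsilon}

\newcounter{para}[section]
\renewcommand{\thepara}{\thesection.\arabic{para}}
\newcommand{\pg}{\par\medskip\noindent\refstepcounter{para}\thepara\quad}
\newenvironment{theorem}{\pg\textsc{Theorem: }\itshape}{\par\medskip}
\newenvironment{proposition}{\pg\textsc{Proposition: }\itshape}{\par\medskip}
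\newenvironment{lemma}{\pg\textsc{Lemma: }\itshape}{\par\medskip}
\newenvironment{corollary}{\pg\textsc{Corollary: }\itshape}{\par\medskip}
\newenvironment{remark}{\pg\textsc{Remark: }}{\par\medskip}
\newenvironment{example}{\pg\textsc{Example: }}{\par\medskip}
\newenvironment{proof}{\noindent\textsc{Proof: }}{\hfill$\Box$\par\medskip}
\numberwithin{equation}{section}

\title{Model structures for 2-monads without rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lack showed that the strict algebras for a 2-monad with rank on a locally
presentable 2-category form a $\Cat$-enriched model category. We prove this
for an arbitrary 2-monad on any 2-category in which idempotents split,
subject only to the necessary condition that the algebras have finite limits
and colimits. The factorizations can fail without the colimits, even over
$\Cat$, and also without the splitting of idempotents. We then show that
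Lack's model structures can themselves always be lifted to cocomplete
2-categories of algebras if and only if weak Vop\v{e}nka's principle holds.
\end{abstract}

\section{Introduction}

\pg
A category with structure can often be replaced by an equivalent one whose
objects satisfy no unnecessary equations. A strict monoidal category, for
instance, receives a surjective equivalence from one whose monoid of objects
is free. Two-dimensional monad theory \cite{BKP} provides a general form of
this construction, and Lack \cite{Lack} recognized it as a cofibrant
replacement.

He first showed that any 2-category $\K$ with finite limits and colimits has a
\emph{trivial} model structure, with the equivalences as weak equivalences and
the isofibrations as fibrations \cite[Theorem~3.3]{Lack}. He then considered
the 2-category $\talgs$ of strict algebras and strict morphisms for a 2-monad
$T$ on $\K$. If $\K$ is locally presentable and $T$ has a rank, then $\talgs$
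has a \emph{lifted} model structure, whose weak equivalences and fibrations
are the strict morphisms which are such in $\K$ \cite[Theorem~4.5]{Lack}.
Both structures are compatible with the enrichment over $\Cat$.

\pg
The first of these theorems uses only finite constructions, while the second
rests on a transfinite induction which the size hypotheses bring to a halt. In
this paper we remove those hypotheses. Our main result,
Theorem~\ref{thm:main}, is the following.
\begin{quote}\itshape
Let $T$ be any 2-monad on a 2-category in which idempotents split. Then
$\talgs$, with the lifted weak equivalences and fibrations, is a model
$\Cat$-category if and only if it has finite limits and colimits.
\end{quote}
Finite limits and colimits are part of the definition of a model
$\Cat$-category, so the theorem says that there is no other obstruction.
Idempotents split whenever $\K$ has finite limits, and so the theorem covers
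every base on which the trivial model structure is defined. Over such a base,
all that has to be checked is that algebras have reflexive coequalizers. Since
the hypotheses are self-dual, we also obtain a model structure on the
coalgebras for a 2-comonad.

\pg
To factorize a strict morphism $A\to B$, we adjoin to $A$ the free algebra on
the underlying object of $B$, obtaining $g:X\to B$. We then universally make
the two projections $X\times_BX\to X$ coherently isomorphic. This is a finite
colimit, and the point is that the resulting algebra is already equivalent to
$B$ in $\K$, even though $T$ need preserve none of the colimits involved. The
formal part of the argument is in Section~\ref{sect:model}, and the
factorization is in Section~\ref{sect:main}.

\pg
One might hope that the factorization and lifting axioms hold for every
2-monad whatsoever. We disprove this in Section~\ref{sect:examples}. There is
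a 2-monad on $\Cat$ with an algebra that has no cofibrant replacement. There is
also a 2-monad, on a base in which idempotents do not split, whose algebras
are complete and cocomplete but do not admit the factorizations.

\pg
One might also hope to replace the trivial model structure on the base by a
non-trivial one. The first candidates are Lack's lifted structures themselves,
such as the projective structure on a presheaf 2-category. In
Section~\ref{sect:twice} we show that this extension of the theorem is
equivalent to weak Vop\v{e}nka's principle, a large cardinal axiom. The
principle is needed already for presheaves on one fixed category with eight
objects. For arbitrary model $\Cat$-structures on the base, the extension is
false.

\pg
There have been several earlier extensions of Lack's theorem. Gambino
\cite{Gambino} constructed projective and injective model structures on
2-categories of diagrams. The closest result to ours is that of Bourke and
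Garner \cite{BG-awfs}, who obtained the factorization into a cofibration and a
trivial fibration, as an algebraic weak factorization system, for an
accessible 2-monad on a complete and cocomplete 2-category. The general
transfer theorems of \cite{HKRS,GKR} apply to adjunctions between locally
presentable categories. In all these cases the monad has a rank and infinite
colimits are available.

Our proof borrows from \cite[Theorem~4.2]{BKP} the idea of producing an
invertible 2-cell by mapping into the pseudolimit of a pseudomorphism.
Codescent objects were used to construct the cofibrant replacement of a single
algebra in \cite{codescent}, and their relation to fully faithful morphisms
is developed in \cite{Bourke,BG-pie}. The use of power sets to obstruct
constructions of algebras goes back to Ad\'amek \cite{Adamek}. For a different
homotopical statement equivalent to weak Vop\v{e}nka's principle, see
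\cite{CG}.

\section{Lifting the equivalences and isofibrations}
\label{sect:model}

\pg
We work in G\"odel--Bernays set theory with global choice. Our 2-categories
have small hom-categories, and limits, colimits and adjunctions are meant in
the strict $\Cat$-enriched sense. A 2-category has \emph{finite limits} if it
has finite conical limits and cotensors with the arrow category $\two$. It
then has comma objects, inserters, equifiers, pseudolimits of arrows, and
cotensors $\I\ct C$ with the free-living isomorphism $\I$; see \cite{Kelly}.
Finite colimits are dual. If cotensors with $\two$ exist, then conical
colimits in the underlying category are colimits in the 2-category, and an
ordinary left adjoint to a 2-functor preserving these cotensors is a left
2-adjoint. A category is \emph{chaotic} if each of its hom-sets has exactly
one element.

\pg
A morphism $f$ of a 2-category $\K$ is \emph{fully faithful}, or an
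\emph{isofibration}, if every functor $\K(Z,f)$ is so. It is a \emph{retract
equivalence} if it has a section $s$ with $sf\cong1$. This is the same as
being fully faithful with a section, and the same as being both an equivalence
and an isofibration. We call a morphism \emph{objective} if it has the left
lifting property with respect to all fully faithful morphisms. (The word comes
from \cite{BG-pie}, where enriched orthogonality is required; we need only the
existence of fill-ins.)

Given a 2-functor $U:\LL\to\K$, call a morphism $f$ of $\LL$ a \emph{weak
equivalence} if $Uf$ is an equivalence, and a \emph{fibration} if $Uf$ is an
isofibration. Thus $f$ is a trivial fibration when $Uf$ is a retract
equivalence. The \emph{cofibrations} are the morphisms with the left lifting
property with respect to the trivial fibrations. We call these three classes
the \emph{lifted classes}.

\pg
Following \cite{Lack}, a \emph{model $\Cat$-category} is a 2-category $\LL$
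with finite limits and colimits, together with a model structure on its
underlying category which satisfies the following condition. For every
cofibration $i:A\to B$ and fibration $p:C\to D$, the functor
$$[i,p]:\LL(B,C)\longrightarrow\LL(A,C)\times_{\LL(A,D)}\LL(B,D)$$
is an isofibration, and it is an equivalence if $i$ or $p$ is a weak
equivalence.

\pg\label{pg:pseudolimit}
The \emph{pseudolimit} $L_f$ of $f:A\to B$ represents triples
$(a,b,\lambda)$ with $a:Z\to A$, $b:Z\to B$, and $\lambda:b\to fa$
invertible. Write $u_f:L_f\to A$ and $v_f:L_f\to B$ for the projections, and
$d_f=(1,f,\id):A\to L_f$. Then $u_f$ is a retract equivalence with section
$d_f$, the morphism $v_f$ is an isofibration, and $f=v_fd_f$. These facts hold
in $\Cat$, and hence in general by applying representable 2-functors.

The next proposition is a form of Quillen's path object argument. It reduces
all the axioms to one factorization.

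\begin{proposition}\label{prop:reduction}
Let $\LL$ have finite limits and colimits, and let $U:\LL\to\K$ reflect
isomorphisms and have a left adjoint $F$. Suppose that every $g$ for which
$Ug$ has a section factorizes as an objective morphism followed by a fully
faithful one. Then the lifted classes make $\LL$ a model $\Cat$-category in
which every object is fibrant. The cofibrations are the retracts of the
composites $A\to A+FY\to E$ of a coproduct injection with an objective
morphism.
\end{proposition}

\begin{proof}
The 2-functor $U$ preserves limits. A morphism $m:C\to D$ is fully faithful
just when the comparison from $\two\ct C$ to the comma object $m\downarrow m$
is invertible, so $U$ preserves and reflects full faithfulness. Hence $p$ is a
trivial fibration if and only if $p$ is fully faithful and $Up$ has a section.
The retract and 2-out-of-3 axioms are clear, as is the fibrancy of all
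objects.

Given $f:A\to B$, let $g:A+FUB\to B$ be induced by $f$ and the counit. The
unit provides a section of $Ug$, so $g=qe$ with $e$ objective and $q$ fully
faithful. Then $Uq$ has a section, and $q$ is a trivial fibration. Objective
morphisms are cofibrations, and by adjointness so is every injection
$A\to A+FY$. Thus $f$ is a cofibration followed by a trivial fibration, and
the description of the cofibrations follows by the retract argument. For the
other factorization, write $d_f=q'j$ with $j$ a cofibration and $q'$ a trivial
fibration. Then $j$ is a weak equivalence, $v_fq'$ is a fibration, and
$f=v_fq'j$.

Now let $i:A\to B$ be a cofibration and $p:C\to D$ a fibration. Let
$\hat p:\I\ct C\to L_p$ send an isomorphism $\gamma:c'\to c$ to
$(c,pc',p\gamma)$. It is fully faithful because $u_p$ and $u_p\hat p$ are, and
$U\hat p$ has a section because $Up$ is an isofibration. So $\hat p$ is a
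trivial fibration. A morphism $z:B\to C$, together with isomorphisms
$\alpha:x\to zi$ and $\beta:y\to pz$ such that $p\alpha=\beta i$, determines a
commutative square from $i$ to $\hat p$. A fill-in is an isomorphism
$\sigma:t\to z$ with $\sigma i=\alpha$ and $p\sigma=\beta$. Hence $[i,p]$ is
an isofibration.

If $p$ is a weak equivalence, then $\LL(B,p)$ and the projection from the
pullback to $\LL(B,D)$ are fully faithful, and therefore so is $[i,p]$. It is
surjective on objects by the definition of cofibration, and so is an
equivalence.

If $i$ is a weak equivalence, then $v_i$ is a trivial fibration, so there is a
$t:B\to L_i$ with $ti=d_i$ and $v_it=1$. Then $r=u_it$ satisfies $ri=1$ and
$ir\cong1$. It follows that $\LL(i,C)$ and $\LL(i,D)$ are retract
equivalences, as is the projection from the pullback to $\LL(A,C)$. Thus
$[i,p]$ is an equivalence. Being also an isofibration, it is surjective on
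objects, and this is the remaining lifting axiom.
\end{proof}

\section{The lifted model structure for an arbitrary 2-monad}
\label{sect:main}

\pg
For a 2-monad $T$ on $\K$, the forgetful 2-functor $U:\talgs\to\K$ has a left
adjoint $F$, reflects isomorphisms, and is faithful on 1-cells and 2-cells.
When we say that idempotents split in $\K$, we refer to its underlying
category.

\begin{theorem}\label{thm:main}
Let $T$ be a 2-monad on a 2-category $\K$ in which idempotents split. The
lifted classes make $\talgs$ a model $\Cat$-category if and only if $\talgs$
has finite limits and colimits. The factorizations are then functorial, every
algebra is fibrant, and the cofibrations are the retracts of the composites
$A\to A+FY\to E$ of a coproduct injection with an objective morphism.
\end{theorem}

The condition is necessary by definition. The rest follows from
Proposition~\ref{prop:reduction}, the constructions in its proof, and the
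following result.

\begin{proposition}\label{prop:key}
Suppose that idempotents split in $\K$ and that $\talgs$ has finite limits and
colimits. Every strict morphism $g:X\to B$ has a factorization $g=qe$,
functorial in $g$, in which $e$ is objective, and in which $q$ is fully
faithful whenever $Ug$ has a section.
\end{proposition}

\pg
We begin with the construction. Let $k_0,k_1:X\times_BX\to X$ be the kernel
pair of $g$. Given $a:X\to C$, a 2-cell $\varphi:ak_0\to ak_1$, and
$x,x':Z\to X$ with $gx=gx'$, write $\varphi(x,x'):ax\to ax'$ for the composite
of $\varphi$ with $(x,x'):Z\to X\times_BX$. Call $(a,\varphi)$ a
\emph{cocycle} if
\begin{equation}\label{eq:cocycle}
\varphi(x,x)=\id,\qquad\varphi(x',x'')\cdot\varphi(x,x')=\varphi(x,x'')
\end{equation}
whenever $gx=gx'=gx''$. Then $\varphi$ is invertible. It is enough to impose
these equations in the universal cases $Z=X$ and $Z=X\times_BX\times_BX$. So a
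coinserter followed by two coequifiers in $\talgs$ produces a universal
cocycle
$$e:X\to E,\qquad\kappa:ek_0\to ek_1;$$
every cocycle is $(we,w\kappa)$ for a unique strict morphism $w$. In
particular there is a unique $q:E\to B$ with $qe=g$ and $q\kappa=\id$. The
construction is functorial in $g$.

To see that $e$ is objective, suppose that $ma=ce$ with $m$ fully faithful.
There is a unique $\varphi:ak_0\to ak_1$ with $m\varphi=c\kappa$, and
$(a,\varphi)$ is a cocycle by faithfulness of $m$. The induced $w$ satisfies
$we=a$. It also satisfies $mwe=ce$ and $mw\kappa=c\kappa$, whence $mw=c$.

\pg
Suppose now that $s:UB\to UX$ is a section of $Ug$. We shall omit $U$ from the
names of 1-cells and 2-cells. Since $U$ preserves pullbacks, $\kappa(x,x')$ is
defined, and satisfies \eqref{eq:cocycle}, also for morphisms $x,x':Z\to UX$
of $\K$.

We have $qes=1$, and we want an isomorphism $1\cong esq$ in $\K$. The
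universal property of $E$ speaks only of strict morphisms, so we first build
an algebra $P$ which will play the part of the pseudolimit of $es$.

Let $N=L_e$, formed in $\talgs$. It represents triples $(x,y,\lambda)$ with
$\lambda:y\to ex$ invertible. Let $R=N\times_BX$ represent quadruples
$(x,y,\lambda,x')$ with $gx=gx'$. Because $\kappa$ is a 2-cell of $\talgs$,
there are strict morphisms $r_0,r_1:R\to N$ given by
$$r_0(x,y,\lambda,x')=(x,y,\lambda),\qquad
r_1(x,y,\lambda,x')=(x',y,\kappa(x,x')\cdot\lambda).$$
In $\K$ define $\tau:UN\to UR$ by $\tau(x,y,\lambda)=(x,y,\lambda,sgx)$, and
put $\eps=r_1\tau$. Thus
$$\eps(x,y,\lambda)=(sgx,y,\kappa(x,sgx)\cdot\lambda).$$
Clearly $r_0\tau=1$, and \eqref{eq:cocycle} gives $\eps r_1=\eps r_0$. Hence
$\eps\eps=\eps r_1\tau=\eps r_0\tau=\eps$.

Split this idempotent as $\eps=\iota\pi$ with $\pi\iota=1$. The equations
$$\pi r_0=\pi r_1,\qquad\pi\iota=1,\qquad r_0\tau=1,\qquad r_1\tau=\iota\pi$$
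exhibit $\pi$ as a split coequalizer of $Ur_0$ and $Ur_1$. By Beck's theorem
\cite[VI.7]{CWM}, its codomain underlies an algebra $P$ for which $\pi:N\to P$
is strict and is the coequalizer of $r_0$ and $r_1$. The strict morphisms
$gu_e:N\to B$ and $v_e:N\to E$ both coequalize this pair, so there are strict
morphisms
$$u:P\to B,\qquad v:P\to E,\qquad\text{with}\quad u\pi=gu_e,\quad v\pi=v_e.$$
In $\K$ we have $u=gu_e\iota$ and $v=v_e\iota$. Since $u_e\eps=sgu_e$ and
$\eps\iota=\iota$, we also have $u_e\iota=su$. Composing the universal
isomorphism $v_e\to eu_e$ with $\iota$ therefore gives an invertible 2-cell
$$\theta:v\to esu$$
of $\K$.

\pg
Next we check that $u$ is fully faithful; it suffices to do so in $\K$.
Composition with $\iota$ identifies $\K(Z,UP)$ with the subcategory of
$\K(Z,UN)$ consisting of the objects and arrows fixed by $\eps$. Let $n,n'$ be
fixed objects, and put $z=gu_en$ and $z'=gu_en'$. Then $u_en=sz$ and
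$u_en'=sz'$. As $u_e$ is fully faithful, the 2-cells $\nu:n\to n'$ correspond
to the 2-cells $\alpha=u_e\nu:sz\to sz'$, and $\nu$ is fixed just when
$sg\alpha=\alpha$. Composition with $g$ is a bijection from such $\alpha$ to
the 2-cells $z\to z'$, with inverse given by composition with $s$. So
$u=gu_e\iota$ is fully faithful.

\pg
The strict morphism $h=\pi d_e:X\to P$ satisfies $uh=g=qe$ and $vh=e$. Since
$\iota h=\eps d_e$, we have $\theta h=\kappa(1,sg)$. Now $e$ is objective and
$u$ is fully faithful, so there is a strict $w:E\to P$ with $we=h$ and $uw=q$.

We claim that $vw=1$. Certainly $vwe=e$, so we need only show that
$vw\kappa=\kappa$, and this may be checked in $\K$. The interchange law for
$\theta$ and $w\kappa:hk_0\to hk_1$ gives
$$\theta hk_1\cdot vw\kappa=esuw\kappa\cdot\theta hk_0.$$
Here $uw\kappa=q\kappa$ is an identity. Writing $k$ for $sgk_0=sgk_1$, we
obtain
$$\kappa(k_1,k)\cdot vw\kappa=\kappa(k_0,k)
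=\kappa(k_1,k)\cdot\kappa(k_0,k_1).$$
Cancelling $\kappa(k_1,k)$ gives $vw\kappa=\kappa(k_0,k_1)=\kappa$, as
claimed.

Thus $\theta w$ is an isomorphism from $vw=1$ to $esuw=esq$. So $Uq$ is a
retract equivalence, and $q$ is fully faithful. This proves
Proposition~\ref{prop:key} and Theorem~\ref{thm:main}.\hfill$\Box$

\begin{corollary}\label{cor:coeq}
Let $\K$ have finite limits and colimits, and let $T$ be any 2-monad on $\K$.
The lifted classes make $\talgs$ a model $\Cat$-category if and only if the
ordinary category of $T$-algebras has reflexive coequalizers.
\end{corollary}

\begin{proof}
Idempotents split in $\K$, and $U$ creates finite limits. It remains to obtain
finite colimits from reflexive coequalizers, which we do by Linton's argument
\cite{Linton}. Finite coproducts and tensors with $\two$ exist for free
algebras, since $F$ preserves them. Every algebra is a reflexive coequalizer
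of free ones, so these colimits exist for all algebras, as reflexive
coequalizers of the corresponding colimits of free algebras. Reflexive
coequalizers and binary coproducts give all coequalizers.
\end{proof}

If $\K$ is cocomplete, the same argument shows that $\talgs$ is cocomplete as
soon as it has reflexive coequalizers. These exist when $T$ preserves them,
and also when $\K$ is complete and cocomplete and $T$ has a rank
\cite[Theorem~3.8]{BKP}. So the corollary includes both of Lack's model
structures. Applying Theorem~\ref{thm:main} to $\K^{\mathrm{op}}$ gives:

\begin{corollary}
Suppose that idempotents split in $\K$, and that the strict coalgebras for a
2-comonad on $\K$ have finite limits and colimits. They form a model
$\Cat$-category in which $f$ is a weak equivalence when its underlying
morphism $Uf$ is an equivalence, and a cofibration when every $\K(Uf,Z)$ is an
isofibration.
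\end{corollary}

\begin{example}
Let $\LL$ be the 2-category of categories internal to compact Hausdorff
spaces. It is complete, and the forgetful $U:\LL\to\Cat$ preserves limits. We
claim that a set $S$ of arrows of an object of $\LL$ lies in a closed
subcategory whose size is bounded in terms of $|S|$.

Let $O$ be the closure of the set of endpoints of members of $S$, and let
$\mu>2^{|O\times O|}$ be an infinite regular cardinal. For $\alpha<\mu$ let
$A_\alpha$ be the closure of the subcategory generated by $O$, $S$ and the
earlier $A_\beta$. The union $A'$ is a subcategory, and its closure $A$ has
bounded size. Let $f:o\to o'$ lie in $A$, and let $V$ be a closed
neighbourhood of $f$. For each neighbourhood $W$ of $(o,o')$ in $O\times O$,
some $A_\alpha\cap V$ contains an arrow with endpoints in $W$. By the choice
of $\mu$ one $\alpha$ serves for all $W$, and by compactness $A_\alpha\cap V$
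then contains an arrow $o\to o'$. So $f$ lies in the closure of $A'(o,o')$,
and by continuity $A$ is closed under composition.

By the adjoint functor theorem, $U$ has a left adjoint and $\LL$ has
coequalizers. Compact Hausdorff spaces are monadic over $\Set$, and on
applying this in each degree of the nerve we see that $U$ creates split
coequalizers. Thus $\LL\cong\talgs$ for a 2-monad $T$ on $\Cat$, to which
Corollary~\ref{cor:coeq} applies. (Model structures of this kind on internal
categories are studied by other means in \cite{EKV}.) Since $U$ commutes with
the formation of chaotic categories, $\ob TX$ is the set of ultrafilters on
$\ob X$. Hence $T$ has no rank.
\end{example}

\begin{remark}
The words ``cofibrantly generated'' occur in the statement of
\cite[Theorem~4.5]{Lack}, although the introduction of that paper disclaims
them. They cannot be included in Theorem~\ref{thm:main}: by
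\cite[Proposition~3.19]{Lack} they fail already for the identity 2-monad on
$\Cat^{\two}$.
\end{remark}

\section{Two counterexamples}
\label{sect:examples}

\pg
The factorization and lifting axioms make sense in the absence of colimits. In
this section we show that they do not hold for all 2-monads on $\Cat$, and
that the splitting of idempotents cannot be omitted from
Theorem~\ref{thm:main}.

An algebra for a 2-functor $H:\K\to\K$ is an object $X$ with a morphism
$a:HX\to X$. The 1-cells and 2-cells from $(X,a)$ to $(Y,b)$ are those cells
$f$ of $\K$ for which $fa=b\,Hf$.

\begin{lemma}\label{lem:H}
Let $\K$ have binary coproducts, and suppose that $H$ inverts the injection
$j:X\to X+HX$ for every $X$. Then the 2-category of $H$-algebras is $\talgs$
for a 2-monad with $TX=X+HX$.
\end{lemma}

\begin{proof}
Give $X+HX$ the structure $j'(Hj)^{-1}$, where $j'$ is the other injection. A
1-cell or 2-cell $(f,k)$ from $X+HX$ to $(Y,b)$ is compatible with the
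structure just when $k=b\,Hf$. So this is the free $H$-algebra on $X$. The
forgetful 2-functor creates split coequalizers, and is therefore monadic.
\end{proof}

\begin{proposition}
There is a 2-monad on $\Cat$ with an algebra which is not equivalent, even as
a category, to any cofibrant algebra.
\end{proposition}

\begin{proof}
For a category $X$, let $nX$ be its set of non-identity endomorphisms, and let
$HX$ be the chaotic category whose objects are the subsets of $nX$. For
$f:X\to Y$ put $Hf(S)=f(S)\cap nY$. This is functorial because functors
preserve identities, and it extends uniquely to 2-cells because $HY$ is
chaotic. As $n(X+HX)=nX$, Lemma~\ref{lem:H} applies.

We claim that if $(Q,a)$ is cofibrant then $a$ is injective on objects. Any
function $\ob HQ\to\{0,1\}$ defines a functor $\chi:HQ\to\I$. Let
$p:Q\times\I\to Q$ be the projection, and give $Q\times\I$ the structure
$(a,\chi)\,Hp$. Then $p$ is strict and is a trivial fibration, so it has a
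strict section $(1,k)$. Strictness of the section says that $ka=\chi$. Since
$\chi$ was arbitrary, the claim follows, and so $2^{|nQ|}\le|\ob Q|$.

Let $B$ be the group of order two, seen as a category with one object, with
the constant functor $HB\to B$ as structure. In a category $Q$ equivalent to
$B$, each object has exactly one non-identity endomorphism. So
$|nQ|=|\ob Q|$, and $Q$ underlies no cofibrant algebra.
\end{proof}

\begin{proposition}\label{prop:idempotents}
There is a 2-monad $T$ on a 2-category $\K$ such that $\talgs$ is complete and
cocomplete, but contains a morphism with no factorization as a cofibration
followed by a trivial fibration.
\end{proposition}

\pg
For the proof, a \emph{$\theta$-structure}, where $\theta>0$ is an ordinal, is
a set $X$ with a partial order, an equivalence relation $\sim$, and a ternary
relation $R_\alpha$ for each ordinal $\alpha$, such that for some
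$X_\infty\subseteq X$ we have
$$R_\alpha=\{(x,x,x):x\in X_\infty\}\qquad\text{for all }\alpha\ge\theta.$$
Let $\Str$ be the 2-category of $\theta$-structures, for all $\theta$, and
functions preserving all the relations. It has a single 2-cell $f\to g$ if
$fx\sim gx$ for all $x$, and none otherwise.

Let $\bar T$ be the 2-monad on $\Str$ which adjoins a new least element,
equivalent only to itself and occurring in no $R_\alpha$. Its 2-category $\A$
of strict algebras consists of the structures with a least element $\bot$, the
morphisms preserving it, and all 2-cells between these.

Both $\Str$ and $\A$ are complete and cocomplete. Conical limits are formed as
for sets, and $\two\ct X$ is the substructure $\{(x,x'):x\sim x'\}$ of
$X\times X$. For fixed $\theta$, the $\theta$-structures in either 2-category
are the models of a small Horn theory, and so have conical colimits. They are
coreflective, on taking $X_\infty$ to consist of the $x$ with
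$R_\alpha(x,x,x)$ for all $\alpha\ge\theta$. Every small diagram consists of
$\theta$-structures for some $\theta$, so all conical colimits exist. The
tensor of $X$ with $\two$ is obtained from $X+X$ by making the two copies of
each element equivalent.

\pg
For $X\in\A$ put $S_\alpha=\{(y,z):R_\alpha(\bot,y,z)\}$, and say that
$\alpha$ is \emph{closed} in $X$ if $S_\alpha$ contains a pair with $y\sim z$.
Let $\LL$ be the full sub-2-category of $\A$ defined by the conditions
\begin{enumerate}[(a)]
\item each $S_\alpha$ has at most one element;
\item if $\alpha>0$ and every $\beta<\alpha$ is closed, then $S_\alpha$ is
non-empty.
\end{enumerate}
These conditions pass to products and to cotensors with $\two$. They pass to
equalizers because, by (a), parallel morphisms of $\LL$ agree on the entries
of each $S_\alpha$. So $\LL$ is closed under limits.

We check the solution set condition for the inclusion. Let $h:Z\to W$ be a
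morphism of $\A$, with $Z$ a $\theta$-structure and $W\in\LL$. Let $W'$
consist of $h(Z)$ and the entries of the $S_\alpha$ of $W$ with
$\alpha<\theta$. Make it a $\theta$-structure with $W'_\infty=h(Z_\infty)$ and
with the other relations induced from $W$. Then $h$ factorizes through $W'$,
and $W'$ satisfies (a), as well as (b) for $\alpha<\theta$.

If $\bot\in W'_\infty$ then $W'\in\LL$. Otherwise $S_\alpha$ is empty in $W'$
for all $\alpha\ge\theta$, and (b) can fail only at $\theta$. If it does fail,
then $S_\theta$ contains a pair $(y,z)$ in $W$. Adjoin to $W'$ two new
elements $y',z'$ above $\bot$, each equivalent only to itself, with
$R_\theta(\bot,y',z')$, and map them to $y,z$. The result lies in $\LL$, since
$\theta$ is not closed in it.

In every case $h$ factorizes through a $(\theta+1)$-structure in $\LL$ with at
most $|Z|+2|\theta|+2$ elements. So $\LL$ is reflective in $\A$, and hence is
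complete and cocomplete.

\pg
Let $\K$ be the full sub-2-category of $\Str$ on the objects of $\LL$; its
morphisms need not preserve $\bot$. In $\bar TX$ every $S_\alpha$ is empty, so
$\bar TX\in\LL$. Thus $\bar T$ restricts to a 2-monad $T$ on $\K$, and
$\talgs\cong\LL$.

Let $A\in\LL$ have two inequivalent elements $y,z$ above $\bot$, with
$R_0=\{(\bot,y,z)\}$ and the other $R_\alpha$ empty. Suppose that
$A\to Q\to1$ is a cofibration followed by a trivial fibration. All elements of
$Q$ are then equivalent. So $0$ is closed in $Q$, and by (b) and induction
every ordinal is closed. Choose $\theta$ such that $Q$ is a
$\theta$-structure. Then $R_\theta(\bot,\bot,\bot)$ holds in $Q$.

Let $C$ have two equivalent elements $\bot<\top$, with
$$R_\theta=\{(\bot,\top,\top),(\top,\top,\top)\},\qquad
R_\alpha=\{(\bot,\bot,\bot),(\top,\top,\top)\}\quad(\alpha\ne\theta).$$
Then $C\in\LL$, and $C\to1$ is a trivial fibration, with $\top$ providing a
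section in $\K$. The constant function at $\bot$ is a strict morphism
$A\to C$, which must extend to a strict morphism $Q\to C$. But
$R_\theta(\bot,\bot,\bot)$ fails in $C$. This proves
Proposition~\ref{prop:idempotents}.\hfill$\Box$

\section{Lifting a second time}
\label{sect:twice}

\pg
We now allow the base $\M$ to carry the classes lifted along some
$V:\M\to\K$. The main case is that in which $\M$ is one of Lack's model
categories: the algebras for a 2-monad with rank on a locally presentable
2-category. Lifting these classes along $U:\talgs\to\M$ is the same as lifting
along $VU$, but $VU$ need not be monadic.

Let $\PP$ be the category with two objects $1$ and $0$ and two parallel arrows
$1\to0$, so that $\G=[\PP,\Set]$ is the category of directed graphs.
\emph{Weak Vop\v{e}nka's principle} asserts that the opposite of the ordered
class of ordinals has no full embedding into $\G$. (It is usually stated for
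sets with a binary relation; each of the two categories embeds fully in the
other \cite[Theorem~2.65]{AR-book}.) It is equivalent to the large cardinal
axiom ``Ord is Woodin'' \cite{Wilson2}.

\begin{theorem}\label{thm:wvp}
The following are equivalent:
\begin{enumerate}[(i)]
\item weak Vop\v{e}nka's principle holds;
\item whenever $\M$ is a locally presentable 2-category, $V:\M\to\K$ reflects
isomorphisms and has a left adjoint, and $T$ is a 2-monad on $\M$ for which
$\talgs$ has finite colimits, the classes lifted along $VU$ make $\talgs$ a
model $\Cat$-category;
\item whenever $T$ is a 2-monad on $[\PP^3,\Cat]$ for which $\talgs$ is
cocomplete, the pointwise equivalences and pointwise isofibrations are the
weak equivalences and fibrations of a model structure on $\talgs$.
\end{enumerate}
\end{theorem}

Taking $V$ to be evaluation at the objects of $\PP^3$ shows that (ii) implies
(iii). We prove the other two implications in turn.

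\pg
Assume (i). Wilson \cite{Wilson1} showed that it is equivalent to the
semi-weak Vop\v{e}nka principle. By \cite[Corollary~I.15]{AR-inj}, it
therefore implies that in a locally presentable category every full
subcategory closed under products and retracts is weakly reflective. We use
this in the following form.
\begin{quote}
$(*)$ In a locally presentable category, a class of objects closed under small
products has a member which admits a morphism to every member.
\end{quote}
Indeed, take a weak reflection of the initial object into the closure of the
class under retracts, and then a member of which it is a retract.

In the situation of (ii), let $g:X\to B$ be a strict morphism. Let $\C$ be the
category of factorizations $X\to R\to B$ of $g$ in $\talgs$ whose second part
is fully faithful. It is complete, since $\talgs$ is complete and fully
faithful morphisms into $B$ are closed under limits over $B$. The objects
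$UR\to UB$ form, up to isomorphism, a class closed under products in the
locally presentable category of objects of $\M$ over $UB$. By $(*)$ there is
an $R_0\in\C$ such that every $R\in\C$ admits a morphism $t:UR_0\to UR$ over
$UB$.

The morphisms $t$ need not be strict, and we use Proposition~\ref{prop:key} to
remedy this. The evident strict morphism $X+FUR_0\to R_0$ has a section in
$\M$, so it factorizes as an objective $e:X+FUR_0\to Q$ followed by a fully
faithful $Q\to R_0$. This makes $Q$ an object of $\C$. For any $R\in\C$, the
morphism $X\to R$ and the transpose of $t$ give a strict morphism
$X+FUR_0\to R$ over $B$. As $R\to B$ is fully faithful, this extends along $e$
to a morphism $Q\to R$ of $\C$.

Thus $Q$ is weakly initial, and so $\C$ has an initial object $X\to E\to B$ by
\cite[V.6]{CWM}. Given a commutative square from $X\to E$ to a fully faithful
$C\to D$, the pullback $E\times_DC$ is an object of $\C$. Initiality gives a
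section in $\C$ of its projection to $E$, and hence a fill-in. So $X\to E$ is
objective, and Proposition~\ref{prop:reduction}, applied to $VU$, gives (ii).

\pg\label{pg:gap}
Now suppose that (i) fails; we shall contradict (iii). We have graphs
$\Gamma_\alpha$ with a unique morphism $\Gamma_\beta\to\Gamma_\alpha$ if
$\beta\ge\alpha$, and none otherwise. No $\Gamma_\alpha$ is empty, and so each
has an edge, since otherwise it would map to $\Gamma_{\alpha+1}$. Our first
task is to construct an increasing chain of presheaves with no least upper
bound, in the preorder given by existence of morphisms.

Put $\E=[\PP^2,\Set]$. For graphs $G$ and $\Gamma$, define
$G\boxtimes\Gamma\in\E$ by $(a,b)\mapsto G(a)\times\Gamma(b)$. Morphisms
$G\boxtimes\Gamma\to Y$ correspond to graph morphisms $G\to[\Gamma,Y]$, where
$[\Gamma,Y](a)=\G(\Gamma,Y(a,-))$. Write $|Y|$ for the total number of
elements of a presheaf $Y$. Let $K_\alpha$ be the complete directed graph
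without loops on $(|\alpha|^{|\Gamma_\alpha|})^+$ vertices, and put
$N_\alpha=K_\alpha\boxtimes\Gamma_\alpha$.

If $|Y|\le|\alpha|$, then any morphism $K_\alpha\to[\Gamma_\alpha,Y]$
identifies two vertices, and so produces a loop. Hence, writing $1$ for the
terminal graph,
\begin{equation}\label{eq:loop}
\text{if every $N_\alpha$ maps to $Y$, then some $1\boxtimes\Gamma_\alpha$
maps to $Y$.}
\end{equation}

Let $\Lambda$ be the ordered class
$$0<1<2<\cdots\qquad\cdots<2^*<1^*<0^*$$
consisting of the ordinals followed by a reversed, starred, copy of them.
Define a functor $D:\Lambda\to\E$ by
$$D(\alpha)=\sum_{\gamma<\alpha}N_\gamma,\qquad
D(\alpha^*)=\sum_{\gamma<\alpha}N_\gamma+1\boxtimes\Gamma_\alpha.$$
For $\lambda\le\mu$, the morphism $D(\lambda)\to D(\mu)$ is the identity on
each summand $N_\gamma$ which occurs in both. Any other summand of
$D(\lambda)$ is $N_\gamma$ or $1\boxtimes\Gamma_\gamma$, where $\mu=\alpha^*$
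and $\gamma\ge\alpha$. It is sent to $1\boxtimes\Gamma_\alpha$ using
$\Gamma_\gamma\to\Gamma_\alpha$.

For $Y\in\E$, let $\rho Y$ be the least ordinal $\alpha$ for which $D(\alpha)$
does not map to $Y$, if there is one. If there is none, then by
\eqref{eq:loop} there is a least $\alpha$ for which $1\boxtimes\Gamma_\alpha$
maps to $Y$, and we put $\rho Y=\alpha^*$. Then:
\begin{enumerate}[(1)]
\item if $Y$ maps to $Y'$, then $\rho Y\le\rho Y'$;
\item if $D(\rho Y)$ maps to $Y$, then $\rho Y$ is starred;
\item $\rho D(\alpha^*)=\alpha^*$.
\end{enumerate}
The first two are immediate. For the third, $1\boxtimes\Gamma_\alpha$ and
every $D(\beta)$ map to $D(\alpha^*)$. As the $K_\gamma$ have no loops, any
morphism $1\boxtimes\Gamma_\beta\to D(\alpha^*)$ lands in
$1\boxtimes\Gamma_\alpha$, and this forces $\beta\ge\alpha$.

\pg
We now define the 2-monad. Regard an object $X$ of $\M=[\PP^3,\Cat]$ as a pair
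$s,t:X_1\to X_0$ in $[\PP^2,\Cat]$. Let $X^\flat\in\E$ be the subfunctor of
$\ob X_1$ consisting of the objects $x$ with $sx\cong tx$, and put
$rX=\rho(X^\flat)$. If $X$ maps to $X'$ then $X^\flat$ maps to $X'^\flat$, so
that $rX\le rX'$.

For $Y\in\E$, let $\widehat Y\in\M$ be the pair of injections $Y\to Y+Y$, with
sets seen as discrete categories. Morphisms $\widehat Y\to X$ correspond to
morphisms $Y\to\ob X_1$, and
\begin{equation}\label{eq:flat}
(X+\widehat Y)^\flat\cong X^\flat.
\end{equation}
Write $\widehat D(\lambda)$ for $\widehat{D(\lambda)}$, and put
$HX=\widehat D(rX)$. This is a 2-functor, which sends each $X\to X'$ to the
morphism induced by $rX\le rX'$, and each 2-cell to an identity. By
\eqref{eq:flat} and Lemma~\ref{lem:H}, its algebras form $\talgs$ for a
2-monad $T$ on $\M$.

\pg
To see that $\talgs$ is cocomplete, it suffices to construct coequalizers.
Define a \emph{partial algebra} to be a triple $(Z,\lambda,c)$ with
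$\lambda\le rZ$ and $c:\widehat D(\lambda)\to Z$. A morphism from it to an
algebra $(W,w)$ is an $h:Z\to W$ for which $hc$ is the restriction of $w$
along $\widehat D(\lambda)\to\widehat D(rW)$. When $\lambda=rZ$, these are
just algebras and strict morphisms.

Given a parallel pair of strict morphisms into $(B,b)$, let $z:B\to Z_0$ be
their coequalizer in $\M$. Morphisms out of the partial algebra $(Z_0,rB,zb)$
correspond to strict morphisms out of $B$ which coequalize the pair. Given
$(Z_n,\lambda_n,c_n)$, put $\lambda_{n+1}=rZ_n$, and push out $c_n$ along
$\widehat D(\lambda_n)\to\widehat D(\lambda_{n+1})$. This gives a partial
algebra $(Z_{n+1},\lambda_{n+1},c_{n+1})$ with the same morphisms into
algebras. It is itself an algebra, and so is the required coequalizer, if
$rZ_{n+1}=rZ_n$.

If $rZ_0$ is unstarred, then $D(\lambda_0)\to D(\lambda_1)$ is a coproduct
injection. So $Z_1$ has the form $Z_0+\widehat Y$, and $rZ_1=rZ_0$ by
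\eqref{eq:flat}. If $rZ_0$ is starred, then $rZ_0\le rZ_1\le\cdots$
corresponds to a non-increasing sequence of ordinals, and so two consecutive
terms agree. In either case the coequalizer exists.

\pg
Finally, suppose that $Q$ is a cofibrant algebra with $Q\to1$ a pointwise
equivalence. Each value of $Q$ is chaotic, so $Q^\flat=\ob Q_1$, and the
structure map of $Q$ gives a morphism $D(rQ)\to Q^\flat$. By (2) of
\ref{pg:gap}, we have $rQ=\alpha^*$ for some $\alpha$.

Put $Y=D((\alpha+1)^*)$. Let $C_1$ be pointwise the chaotic category on $Y$,
and let $C_0$ be terminal. Then $C^\flat=Y$, so $rC=(\alpha+1)^*$ by (3), and
the identity of $Y$ makes $C$ an algebra. Since $\Gamma_{\alpha+1}$ has an
edge, every value of $C$ is non-empty, and $C\to1$ is a trivial fibration. So
$Q$ maps to $C$, giving $\alpha^*\le(\alpha+1)^*$, which is false.

Thus the terminal algebra has no cofibrant replacement, and (iii) fails. This
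proves Theorem~\ref{thm:wvp}.\hfill$\Box$

\begin{remark}
Local presentability cannot be weakened to completeness and cocompleteness in
(ii), whatever the set theory. In the proof of
Proposition~\ref{prop:idempotents}, the 2-functors $\LL\to\A$ and $\A\to\Str$
are both monadic, and all three 2-categories are complete and cocomplete.
Since $\K$ is full in $\Str$, lifting from $\Str$ gives the same trivial
fibrations in $\LL$ as lifting from $\K$, and the factorizations again fail.
\end{remark}

\begin{example}
Nor can we omit the requirement that $V$ reflect isomorphisms. Regard $\G$ and
$\Set$ as 2-categories with only identity 2-cells, and let $V:\G\to\Set$ take
the set of vertices. The lifted classes make $\G$ a model $\Cat$-category. Its
weak equivalences are the morphisms bijective on vertices, its cofibrations
are those bijective on edges, and every morphism is a fibration.

Let $HX$ be the disjoint union of one edge with distinct endpoints for each
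set of loops of $X$, with $H$ acting on morphisms by direct image.
Lemma~\ref{lem:H} applies, and an algebra is a graph with a function $a$ from
sets of loops to edges.

Let $h:(Y,b)\to(W,w)$ be strict, with image $Z$. If a set $S$ of loops of $Z$
is the image of a set of loops of $Y$, then $w(S)$ lies in $Z$, and we put
$a(S)=w(S)$. For each other $S$, adjoin to $Z$ a new disjoint edge $a(S)$ with
distinct endpoints. Then $h$ factorizes through the resulting algebra $Z'$,
whose size is bounded in terms of $Y$, and $Y\to Z'$ makes the same
identifications as $h$. So coequalizers exist by the adjoint functor theorem,
and $\talgs$ is cocomplete.

A cofibrant replacement $(Q,a)$ of the terminal algebra would have one vertex,
so that all its edges would be loops. Let $J$ have one vertex and two loops,
and let $p:Q\times J\to Q$ be the projection. For any function $\chi$ from
sets of edges of $Q$ to edges of $J$, the structure
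$S\mapsto(a(pS),\chi(pS))$ makes $p$ a strict trivial fibration. A strict
section $(1,k)$ satisfies $ka=\chi$. So $a$ would be an injection from the
sets of edges of $Q$ to the edges of $Q$, contrary to Cantor's theorem.
\end{example}

\end{document}
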